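\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newcommand{\ii}{\mathsf{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ut}{\widetilde{u}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Complete spectrum of modular $q$-difference equations]
{Complete spectrum of modular $q$-difference equations
and non-real roots of the $q$-Wronskian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the modular pair of Baxter equations of the $N$-particle
relativistic Toda chain in the strong coupling regime. For every
$N\ge2$ and every real coupling, the eigenvalues are shown to be in
one-to-one correspondence with $(N-1)$-tuples of positive integers.
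They are analytic in the coupling, never cross, and obey explicit
Bethe equations up to an exponentially small error. The roots of the
$q$-Wronskian, which Sergeev assumed to be real on numerical grounds,
need not be real: for a dense $G_\delta$ set of couplings, infinitely
many eigenstates have non-real roots.
\end{abstract}

\maketitle

\section{Introduction}

Let $[\mathbf{x},\mathbf{p}]=\ii/2\pi$, and consider the Weyl pair
$\mathbf{u}=\ee^{2\pi b\mathbf{x}}$, $\mathbf{v}=\ee^{2\pi b\mathbf{p}}$
in the strong coupling regime
\begin{equation}
\mathbf{u}\mathbf{v}=q\,\mathbf{v}\mathbf{u},\qquad
q=\ee^{2\pi\ii b^2},\qquad b=\ee^{\ii\theta},\qquad 0<\theta<\pi/2 .
\end{equation}
Here Faddeev's modular dual \cite{F} of a polynomial
$\mathbf{J}(\mathbf{u},\mathbf{v})$ is its Hermitian conjugate. The
equations $\langle\Psi|\mathbf{J}=\langle\Psi|\mathbf{J}^\dag=0$ then
form a spectral problem for the coefficients of $\mathbf{J}$. The main
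example is the pair of Baxter equations of the closed relativistic
Toda chain \cite{KLS}.

Sergeev \cite{S} proposed an ansatz for $\Psi$ whose denominator is a
$q$-Wronskian $W$, and obtained quantization equations by cancelling
its poles. He argued that these equations have infinitely many
solutions, and he assumed, from numerical evidence, that the roots of
$W$ are real for every solution. Kashaev and Sergeev \cite{KS} worked
out the scheme for the modular oscillator; see \cite{GM} for the
relation to topological strings. Babelon, Kozlowski and Pasquier
\cite{BKP} derived the equations from analyticity for generic periods
and recast them through non-linear integral equations. These works do
not determine which solutions the equations have. For the
non-relativistic chain, the corresponding questions of solvability,
uniqueness and complex roots were raised in \cite{KT}.

We answer these questions in the strong coupling regime, for every
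number $N\ge2$ of particles and every $\theta$. Theorem~\ref{T1} says
that at each real coupling there is exactly one eigenvalue for each
$(N-1)$-tuple of positive integers, and that there are no others. It
also gives their asymptotics. Theorem~\ref{T2} says that the reality
assumption is false: every interval of couplings contains subintervals
on which some eigenstate has non-real roots.

\section{Framework: the spectral problem}

Put $\eta=\cos\theta$ and $\omega=\sin\theta$. The numbers
$\ii b=\ii\eta-\omega$ and $\ii/b=\ii\eta+\omega$ generate a lattice
$\Lambda$ with $\Lambda\cap\R=2\omega\Z$. We write
\[
u=\ee^{2\pi bx},\qquad \ut=\ee^{2\pi x/b},\qquad
G=\ee^{2\pi\gamma b},\qquad f^*(x)=\overline{f(\bar x)},
\]
where $\gamma\in\R$ is the coupling. Fractional powers of $u,\ut,q,G$
are defined by their exponents. Fix $N\ge2$, put $\eps=(-1)^N$, and let
\begin{equation}
t(u)=\sum_{j=0}^N t_j(-u)^j=\prod_{j=1}^N\Bigl(1-\frac{u}{z_j}\Bigr),
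\qquad T(x)=q^{N/4}G^{-1/2}u^{-N/2}\,t(u),
\end{equation}
with $t_0=t_N=1$. We regard $t$ as a point of $\C^{N-1}$. The modular
pair is
\begin{align}
\Psi(x+\ii b)+\eps\Psi(x-\ii b)&=T(x)\Psi(x),\label{E1}\\
\Psi(x-\ii/b)+\eps\Psi(x+\ii/b)&=T^*(x)\Psi(x).\label{E2}
\end{align}
The \emph{spectrum} $\Sigma_\gamma$ is the set of $t$ for which there is
an entire solution $\Psi\not\equiv0$ with $\Psi|_\R\in L^2(\R)$. For
even $N$ this is the $q$-hyperelliptic pendulum of \cite{S}. For all $N$
it is equivalent to the Baxter equations, see Section~\ref{toda}.

Consider the operators
\[
(Vf)(x)=u^{N/2}f(x+\ii b),\qquad (\wt Vf)(x)=\ut^{N/2}f(x-\ii/b).
\]
Each of $u,V$ commutes with each of $\ut,\wt V$. After multiplication by
$u^{N/2}$ and $\ut^{N/2}$ respectively, \eqref{E1} involves only $u,V$
and \eqref{E2} only $\ut,\wt V$. So the equations are compatible: on an
orbit $x+\Lambda$, the values at $x$, $x+\ii b$, $x-\ii/b$, $x-2\omega$
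may be chosen freely and determine the rest. For entire solutions this
recursion gives
\begin{equation}\label{gauss}
|\Psi(x)|\le\|\Psi\|\,\ee^{C(1+|x|^2)},\qquad
\|\Psi\|=\max_{|x|\le2}|\Psi(x)|,
\end{equation}
locally uniformly in the parameters.

Since $T(x-\ii/b)=\eps T(x)$ and $T^*(x+\ii b)=\eps T^*(x)$,
substitution of \eqref{E1} and \eqref{E2} shows that
\begin{equation}\label{Delta}
\Delta=\Psi(x+\ii b)\Psi(x-\ii/b)-\eps\Psi(x)\Psi(x-2\omega)
\end{equation}
is $\Lambda$-periodic, hence constant. Relations of this kind are known
from the sinh-Gordon model \cite{Z,BT}. Every solution is a linear
combination of \emph{real} solutions, $\Psi=\Psi^*$, and for these
\begin{equation}\label{Dreal}
|\Psi(x\pm\ii\eta)|^2=\Delta+\eps\Psi(x+\omega)\Psi(x-\omega),
\qquad x\in\R .
\end{equation}

Call $\Psi$ \emph{tempered} if it is $O(\ee^{C|x|})$ in the strip
$|\Im x|\le\eta$. Every eigenfunction is tempered. Indeed, for real
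$\Psi$ the subharmonic function $\int_0^1|\Psi(x+y)|^2dy$ is bounded on
the edges of the strip by \eqref{Dreal}. It is bounded inside by
\eqref{gauss} and the Phragm\'en--Lindel\"of principle. By \eqref{E1} it
grows at most exponentially for $|\Im x|\le2\eta$, and the mean value
inequality gives the claim.

\section{Holomorphic solutions and Hill determinants}

This section recalls constructions from \cite{S,BKP}, which go back to
Gutzwiller \cite{G}. The equations
\begin{equation}\label{chi}
\begin{aligned}
\chi_+(u/q)&=t(u)\chi_+(u)-G(-u)^N\chi_+(qu),\\
\chi_-(qu)&=(-u)^{-N}\bigl(t(u)\chi_-(u)-G\chi_-(u/q)\bigr)
\end{aligned}
\end{equation}
have solutions $\chi_\pm$ that are entire in $u^{\pm1}$ and holomorphic in
$(t,G)$, with $\chi_+(0)=\chi_-(\infty)=1$. Comparison of Laurent
coefficients shows that any solution meromorphic at $u^{\pm1}=0$ is a
multiple of $\chi_\pm$. The functions
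\[
\phi_\pm(x)=\ee^{g_\pm(x)}\chi_\pm(u),\qquad
g_\pm(x)=-\tfrac{\ii\pi N}{2}x^2\mp\ii\pi\gamma x\pm\pi Nx/b,
\]
solve \eqref{E1}. Neither vanishes at both $x$ and $x+\ii b$, since it
would then vanish on $x+\ii b\Z$, contrary to the normalization.

Write $[f,g](x)=f(x+\ii b)g(x)-f(x)g(x+\ii b)$. For two solutions of
\eqref{E1} we have $[f,g](x-\ii b)=\eps[f,g](x)$. In particular
\begin{equation}\label{W}
\begin{gathered}
{}[\phi_+,\phi_-]=-q^{N/4}G^{-1/2}\ee^{-\ii\pi Nx^2}u^{-N/2}\,W(u),\\
W(u)=\chi_+(u/q)\chi_-(u)-G\chi_+(u)\chi_-(u/q)=(-u)^NW(qu).
\end{gathered}
\end{equation}
If $W\not\equiv0$, it has $N$ zeros $x=\sigma_j$ modulo $\Lambda$, and
$\sum\sigma_j\in\Lambda$. We call them the \emph{roots}. A root is
\emph{real} if it lies in $\R+\Lambda$.

Let $\alpha(x)=\eps/(T(x)T(x+\ii b))$. For $J\subset\Z$ form the sum
\[
\sum_{E}\ \prod_{m\in E}\bigl(-\alpha(x+\ii mb)\bigr)
\]
over the finite sets $E\subset J$ that contain no two consecutive
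integers. Denote it by $K_+$, $K_-$, $K$ for $J=\{m\ge1\}$,
$\{m\le-2\}$, $\Z$ respectively. It differs from $1$ by at most
$\exp\sum_{m\in J}|\alpha(x+\ii mb)|-1$. Separating the sets that contain
a given integer, we find
\begin{align*}
K_+(x-\ii b)&=K_+(x)-\alpha(x)K_+(x+\ii b),\\
K_-(x+\ii b)&=K_-(x)-\alpha(x-\ii b)K_-(x-\ii b),\\
K(x)&=K_+(x-\ii b)K_-(x)-\alpha(x-\ii b)K_+(x)K_-(x-\ii b).
\end{align*}
Write $z_k=\ee^{2\pi b\tau_k}$ with $|\Im\tau_k|\le\eta/2$, and put
$P(x)=\prod_{m\ge1}(1-q^mu)$. Comparison with \eqref{chi} and \eqref{W}
gives
\begin{equation}\label{hill}
\begin{gathered}
\chi_\pm=K_\pm\prod_kP\bigl(\pm(x-\tau_k)\bigr),\\
W=K\,t(u)\prod_kP(x-\tau_k)P(\tau_k-x).
\end{gathered}
\end{equation}

\section{Form of the wave function}

We shall need complex parameters $(t,\wt t,\gamma)$. For these, $T^*$ in
\eqref{E2} is replaced by
\[
\wt T(x)=\bar q^{\,N/4}\ee^{-\pi\gamma/b}\,\ut^{-N/2}\,\wt t(\ut),
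\qquad \wt t_0=\wt t_N=1 .
\]
The parameters are \emph{physical} if $\wt t=t^*$ and $\gamma\in\R$.
A tilde marks the continuation of a starred function to complex
parameters, and $[f,g]^\sim$ is the bracket with $-\ii/b$ in place of
$\ii b$. Define
\[
\CC_\pm\Psi=u^{\pm N/2}\ee^{-g_\pm}[\Psi,\phi_\pm],\qquad
\wt\CC_\pm\Psi=\ut^{\pm N/2}\ee^{-\wt g_\pm}[\Psi,\wt\phi_\pm]^\sim .
\]
The operator $\CC_\pm$ is linear in $V$, with coefficients that are
single-valued in $u$. Hence it commutes with $\wt\CC_\pm$ and preserves
the solutions of \eqref{E2}.

Let $\Psi$ be an entire solution of the pair. Then
$\CC_\pm\Psi=\ee^{\wt g_\pm}y_\pm$, where
$y_\pm=\ut^{\mp N/2}[\Psi,\phi_\pm]$ is $\ii b$-periodic. So $y_\pm$ is a
holomorphic function of $\ut\ne0$, and it solves the same equation as
$\wt\chi_\pm$. If $\Psi$ is tempered, $y_\pm$ is meromorphic at
$\ut^{\pm1}=0$ and is therefore a multiple of $\wt\chi_\pm$. Together with
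the dual argument, this gives constants $A_\pm,\wt A_\pm$ such that
\begin{equation}\label{first}
[\Psi,\phi_\pm]=A_\pm\ut^{\pm N/2}\wt\chi_\pm(\ut),\qquad
[\Psi,\wt\phi_\pm]^\sim=\wt A_\pm u^{\pm N/2}\chi_\pm(u).
\end{equation}
In particular,
\begin{equation}\label{B}
B_\pm:=[\CC_\pm\Psi,\wt\phi_\pm]^\sim\equiv0 .
\end{equation}

Conversely, assume \eqref{B}. Then $y_\pm/\wt\chi_\pm$ is
$\Lambda$-periodic. It has no poles, because $\wt\chi_\pm$ does not vanish
on a whole orbit, so it is constant. This is the first relation in
\eqref{first}. The second follows likewise from
$\CC_\pm\wt\CC_\pm\Psi=\wt\CC_\pm\CC_\pm\Psi=0$. Now let $x=X+\ii y$ with
$X\to-\infty$. For $0\le y\le\eta$, the first relation gives
\begin{align*}
\Psi(x)&=\frac{\eps A_+\ut^{N/2}\wt\chi_+(\ut)}{\phi_+(x-\ii b)}
+\frac{\phi_+(x)}{\phi_+(x-\ii b)}\Psi(x-\ii b)\\
&=O\bigl(\|\Psi\|\,\ee^{\pi|X|(|\Im\gamma|-N(\eta-|y|))}\bigr)
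+O\bigl(\ee^{-\pi N\eta|X|}\bigr)\Psi(x-\ii b).
\end{align*}
For $-\eta\le y\le0$, the second relation gives the same estimate with
$\Psi(x+\ii/b)$ on the right. In both cases the new argument lies in the
strip and has real part $X+\omega$. By iteration,
$\ee^{-\pi|X\Im\gamma|}\Psi(x)$ is bounded, and we may insert this bound
on the right. The end $X\to+\infty$ is treated by the symmetry
$x\to-x$, $t(u)\to(-u)^Nt(1/u)$, which exchanges $\phi_+$ and $\phi_-$.
We have proved:

\begin{lemma}\label{L1}
An entire solution is tempered if and only if \eqref{B} holds. In that
case \eqref{first} holds, and, locally uniformly in the parameters,
\begin{equation}\label{decay}
|\Psi(X+\ii y)|\le C\|\Psi\|\,\ee^{\pi|X|(|\Im\gamma|-N(\eta-|y|))},
\qquad |y|\le\eta .
\end{equation}
For physical parameters, the non-zero tempered solutions are exactly the
eigenfunctions.
\end{lemma}

Let $\Psi$ be a real eigenfunction. By \eqref{first},
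$|\Psi(x\pm\ii b)|\to|A_\pm|$ as $x\to\mp\infty$ along $\R$. So
\eqref{Dreal} gives
\begin{equation}\label{DA}
\Delta=|A_+|^2=|A_-|^2 .
\end{equation}
This number is positive. Otherwise $A_+=\wt A_+=0$, and
$f=\Psi/(\chi_+\phi_+^*)$ is a function of $u$ with
$f(qu)=\mathrm{const}\cdot u^Nf(u)$. It has no poles, since every orbit
contains a point where the denominator is non-zero. The recursion for its
Laurent coefficients then forces $f=0$.

If $\Psi'$ is another eigenfunction with the same $t$, then
$[\Psi,\Psi']^2$ is a holomorphic function of $\ut\ne0$. By \eqref{decay}
it tends to zero at $0$ and $\infty$, so it vanishes. The dual bracket
vanishes too. Thus $\Psi'/\Psi$ is elliptic, and it has no poles because
$\Delta\ne0$. \emph{The eigenfunction is therefore unique up to a factor.}

Finally, insert \eqref{first} into
$[\phi_+,\phi_-]\Psi=[\Psi,\phi_-]\phi_+-[\Psi,\phi_+]\phi_-$. Up to
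normalization we get
\begin{equation}\label{ansatz}
\begin{gathered}
W(u)\Psi(x)=\ee^{\ii\pi Nx^2/2}u^{N/2}F(x),\\
F(x)=\ee^{-\ii\pi\gamma x}\chi_+(u)\chi_-^*(\ut)
-\xi\,\ee^{\ii\pi\gamma x}\chi_-(u)\chi_+^*(\ut),
\end{gathered}
\end{equation}
where $\xi=A_+/A_-$ has modulus one by \eqref{DA}. This is Sergeev's
ansatz. Conversely, suppose that $W\not\equiv0$ and that $F/W$ is entire
for some $\xi$. Then \eqref{ansatz} defines a non-zero solution of the
pair. It satisfies the first relation in \eqref{first}, hence \eqref{B},
so $t\in\Sigma_\gamma$.

\section{Quantization equations and variation of the coupling}

Let $W\not\equiv0$. At a root $x=\sigma$, two non-zero vectors are
proportional:
\[
\bigl(\chi_+(u),\chi_+(u/q)\bigr)=
M(\sigma)\bigl(\chi_-(u),G\chi_-(u/q)\bigr),\qquad M(\sigma)\ne0 .
\]
We have $M(\sigma+\ii/b)=M(\sigma)$, and $M(\sigma+\ii b)=M(\sigma)/G$ by
\eqref{chi}. Let $t\in\Sigma_\gamma$. Since $F^*=-\bar\xi F$ and $\Psi$ is
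real up to a factor, \emph{the set of roots is invariant under complex
conjugation}. The vanishing of $F$ on $\sigma+\Lambda$ now means
\begin{equation}\label{Q}
\ee^{-2\pi\ii\gamma\sigma}M(\sigma)=\xi\,\overline{M(\bar\sigma)} .
\end{equation}
These are the quantization equations of \cite{S}; see also \cite{BKP}.

They are not suited to following an eigenvalue as $\gamma$ varies. Roots
may collide, and $W$ may vanish identically, as it does for $\gamma=0$,
$t=1+(-u)^N$. We use instead the familiar passage from $q$-difference
equations to vector bundles on $\C/\Lambda$ (see \cite{PR}), and the
following standard fact.

\begin{quote}
In a holomorphic family of vector bundles of Euler characteristic
$-d\le0$ on a compact Riemann surface, the parameters for which there is
a non-zero section form an analytic set. Each of its components has
codimension at most $d+1$.
\end{quote}
Indeed, twist by a large effective divisor and take polar parts. Locally
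in the parameters, this presents the sections as the kernel of a
holomorphic $(k+d)\times k$ matrix \cite[Chapters II, IV]{ACGH}.

Fix a physical point $p_0$ of the spectrum, with real eigenfunction
$\Psi_0$. To have enough parameters, replace \eqref{E2} by
\begin{equation}\label{twist}
\ee^{-\mu_1}\Psi(x-\ii/b)+\eps\ee^{\mu_1}\Psi(x+\ii/b)
=\ee^{-\pi\mu_3/b}\,\wt T(x+\mu_2)\Psi(x).
\end{equation}
In \eqref{B}, replace $\wt\phi_\pm$ by the solutions
$\wt\phi^\mu_\pm(x)=\ee^{\ii\mu_1bx}\wt\phi_\pm(x+\mu_2;\gamma+\mu_3)$ of
\eqref{twist}. The commutation properties and \eqref{gauss} are unchanged.
The parameter $p=(t,\wt t,\gamma,\mu)$ ranges over a neighbourhood of
$p_0$ in $\C^{2N+2}$.

The solutions of \eqref{E1} and \eqref{twist} are the sections of a rank
four bundle on $\C/\Lambda$. Its transition matrices have constant
determinants, so its degree is zero. At each $x$, the value $B_\pm(x)$ is a
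non-zero linear form on the fibre. For a global section,
\[
B_\pm(x-\ii/b)=\eps\ee^{2\mu_1}B_\pm(x),\qquad
B_\pm(x+\ii b)=\mathrm{const}\cdot u^{-N}B_\pm(x).
\]
Hence $B_\pm$ either vanishes or has $N$ zeros modulo $\Lambda$, whose sum
is a continuous function of $p$. For each sign choose $N$ points whose sum
differs from the value of this function at $p_0$, with all $2N$ points
distinct. For $p$ near $p_0$, condition \eqref{B} is then equivalent to
vanishing at these points. So the solutions satisfying \eqref{B} are the
sections of a bundle of degree, and Euler characteristic, $-2N$. By the
fact above, the set $\mathcal Z$ of $p$ for which such a solution
$\Psi_p\not\equiv0$ exists is analytic, and
$\dim_{p_0}\mathcal Z\ge1$.

By \eqref{gauss}, Montel's theorem and the uniqueness of $\Psi_0$, we can
normalize $\Psi_p$ so that $\Psi_p\to\Psi_0$ locally uniformly as
$p\to p_0$ in $\mathcal Z$. Then neither the expression \eqref{Delta} nor
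$\CC_\pm\Psi_p$ vanishes identically. We claim that $\mu=0$. Suppose a
non-zero entire function is periodic under one generator of $\Lambda$ and is
multiplied by a constant close to $1$ under the other. Its Fourier series
shows that this constant is $1$. Now $\Delta$ is $\ii b$-periodic and
$\Delta(x-\ii/b)=\ee^{2\mu_1}\Delta(x)$, so $\mu_1=0$. Next,
$\CC_\pm\Psi_p/\wt\phi^\mu_\pm$ is $\ii/b$-periodic by \eqref{B}, hence
entire. Under $x\to x+\ii b$ it is multiplied by
$\ee^{\pi b(N\mu_2\pm\mu_3)}$. Thus $\mu_2=\mu_3=0$.

Take two points $p,p'$ of $\mathcal Z$ near $p_0$. Equation \eqref{E1} gives
\[
[\Psi_p,\Psi_{p'}](x)-\eps[\Psi_p,\Psi_{p'}](x-\ii b)
=(T-T')\Psi_p\Psi_{p'} .
\]
Multiply by $\ut^{k-N/2}$ and shift the contour, as \eqref{decay} permits.
The result is an orthogonality relation of the type used in \cite{Sm}:
\begin{equation}\label{green}
\int_\R(T-T')\,\Psi_p\Psi_{p'}\,\ut^{k-N/2}\,dx=0,\qquad 1\le k\le N-1 .
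\end{equation}
This is a linear system for $t-t'$ with right-hand side
$O(|\gamma-\gamma'|)$. By dominated convergence, its matrix tends to a
non-zero multiple of
\[
\Bigl(\int_\R\Psi_0^2\;u^{j-N/2}\,\ut^{k-N/2}\,dx\Bigr)_{j,k=1}^{N-1}.
\]
This matrix is positive definite, because $\ut=\bar u$ on $\R$. Hence
$|t-t'|\le C|\gamma-\gamma'|$, and in the same way
$|\wt t-\wt t'|\le C|\gamma-\gamma'|$.

So $\gamma$ is injective on $\mathcal Z$ near $p_0$. Since $\mathcal Z$
contains an analytic curve through $p_0$, it is the graph of a holomorphic
function of $\gamma$. It is invariant under
$(t,\wt t,\gamma)\mapsto(\wt t^{\,*},t^*,\bar\gamma)$, so its points with
real $\gamma$ are physical. Moreover, a limit of eigenvalues is an
eigenvalue, by \eqref{gauss}, \eqref{decay} and Montel's theorem. Thus:

\begin{lemma}\label{L2}
The set $\Sigma=\{(t,\gamma):t\in\Sigma_\gamma\}$ is closed in
$\C^{N-1}\times\R$. Near each of its points it is the graph of a real
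analytic function of $\gamma$.
\end{lemma}

\section{Asymptotic Bethe equations}

To continue eigenvalues globally we must control them when the potential is
large. Order the zeros of $t$ by modulus and put
\[
a_j=\frac{\log|z_j|}{2\pi\eta}=\Re\tau_j-\frac{\omega}{\eta}\Im\tau_j,
\qquad \ell=a_N-a_1-\gamma .
\]
Then $a_1\le\dots\le a_N$ and $\sum a_j=0$. In this section
$t\in\Sigma_\gamma$, $\gamma\le\gamma_0$, and $\ell\ge\ell_0$ with $\ell_0$
large. The positive constants $c,C,\ell_0$ depend only on
$N,\theta,\gamma_0$, and $c,C$ may change from line to line. Note that
$a_j=O(\ell)$.

The ratio $D=P/P^*$ is Faddeev's quantum dilogarithm \cite{F} with a
shifted argument. It has no zeros or poles for $|\Im x|<\eta$, since the
zeros of both $P$ and $P^*$ in this strip are the simple zeros
$2\omega,4\omega,\dots$. Define $\vartheta$ and $\Phi$ in this strip by
\begin{equation}\label{Phi}
\ee^{\ii\vartheta(x)}=\frac{D(x)}{D(-x)},\quad\vartheta(0)=0,\qquad
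\Phi(x)=-2\pi\gamma x+\sum_{k=1}^N\vartheta(x-a_k).
\end{equation}
The function $\vartheta$ is odd, and real on $\R$. Jacobi's imaginary
transformation gives
$D(x)D(-x)=\mathrm{const}\cdot\ee^{\ii\pi x^2}\sinh(\pi x/b)/\sinh(\pi bx)$.
As $\Re x\to+\infty$, $D(-x)$ tends to $1$ exponentially, and so
\begin{equation}\label{theta}
\vartheta(x)=\pi x^2-2\pi\omega x+\mathrm{const}+O(\ee^{-c\Re x}).
\end{equation}
Hence $\vartheta'(x)=2\pi|x|+O(1)$ for $|\Im x|\le\eta/2$. It follows that
$\Phi'\ge2\pi\ell-C$ on $\R$, and that $|\Phi'|\le C\ell$ within distance
$\eta/2$ of $[a_1,a_N]$.

If $x$ is at distance at least $\delta\in(0,1]$ from the zeros of $T$, the
factorization of $T$ into hyperbolic sines gives
\begin{equation}\label{Tlow}
|T(x)|\ge c\,\delta^N\exp\pi\eta\Bigl(\sum_k|r-a_k|-\gamma\Bigr)
\ge c\,\delta^N\ee^{\pi\eta\ell},
\end{equation}
where $r=\Re(bx)/\eta$. The shift $x\to x+\ii b$ changes $r$ by $-2\omega$.
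So at distance at least $\delta$ from all $\tau_k+\Lambda$ we have
\begin{equation}\label{alpha}
\sum_{m\in\Z}|\alpha(x+\ii mb)|\le C\delta^{-2N}\ell\,\ee^{-2\pi\eta\ell}.
\end{equation}

\subsection*{The zeros of $T$ are almost real}
Take $\Psi$ real with $\Delta=1$. Put $S=\max_\R|\Psi|$ and
$\beta=(1+S^2)^{1/2}$. By \eqref{Dreal}, \eqref{decay} and the maximum
principle, $|\Psi|\le\beta$ for $|\Im x|\le\eta$. Hence
$|\Psi'|\le\beta/\eta$ on $\R$, and $|\Psi|\ge S/2$ on a real interval of
length $\eta S/\beta$. This interval contains a point at distance at least
$cS/\beta$ from the zeros of $T$. At that point $|T\Psi|\le2\beta$ by
\eqref{E1}, so \eqref{Tlow} gives $(S/\beta)^{N+1}\le C\ee^{-\pi\eta\ell}$.
Thus $S=O(\ee^{-c\ell})$.

The three lines theorem gives $|\Psi(x)|\le\beta S^{1-|\Im x|/\eta}$ in the
strip. Suppose $y=\Im\tau_j\ge0$. Since $T(\tau_j)=0$, we have
$|\Psi(\tau_j+\ii b)|=|\Psi(\tau_j-\ii b)|\le\beta S^{y/\eta}$. So
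\eqref{Delta} at $x=\tau_j$ yields
\[
1\le\beta^2\bigl(S^{2y/\eta}+S\bigr),
\]
whence $y=O(S)$. For $y<0$, use \eqref{Delta} at $x=\tau_j+2\omega$.
Therefore
\begin{equation}\label{tau}
\tau_j=a_j+O(\ee^{-c\ell}).
\end{equation}

\subsection*{The phase condition}
For each $j$ choose a circle centred at $a_j$, of radius between $1/\ell$
and $2/\ell$, that stays at distance at least $c/\ell$ from all
$a_k+\Lambda$. On it $K$, $K_\pm$, $K_\pm^*$ equal $1+O(\ee^{-c\ell})$ by
\eqref{alpha}. The series for $P'/P$ shows that $P'/P=O(\ell)$ at points of
size $O(\ell)$ whose distance from the zeros of $P$ is at least $c/\ell$. So
by \eqref{tau} we may replace $\tau_k$ by $a_k$ in the factors $P$ of
\eqref{hill}, with relative error $O(\ee^{-c\ell})$. Since $\ee^{\ii\Phi}$
is bounded on the circle, we find there
\begin{equation}\label{H}
\ee^{-\ii\pi\gamma x}\,t(u)\,\frac{F(x)}{W(u)}\prod_kD(x-a_k)
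=\ee^{\ii\Phi(x)}-\xi+O(\ee^{-c\ell}).
\end{equation}
The function $F/W$ is entire, so \eqref{H} holds inside the circle by the
maximum principle. The left side vanishes at $\tau_j$, and hence
\begin{equation}\label{phase}
\ee^{\ii\Phi(a_j)}=\xi+O(\ee^{-c\ell}),\qquad j=1,\dots,N .
\end{equation}
Thus $\Phi(a_{j+1})-\Phi(a_j)$ is exponentially close to $2\pi n_j$ for an
integer $n_j\ge0$. If $n_j=0$, then $\tau_j$ and $\tau_{j+1}$ both lie in the
disc $|x-a_j|<\ell^{-2}$. But by Rouch\'e's theorem the left side of
\eqref{H} has only one zero there, counted with multiplicity. We have proved:

\begin{lemma}\label{L3}
Let $t\in\Sigma_\gamma$, $\gamma\le\gamma_0$ and $\ell\ge\ell_0$. Then
$W\not\equiv0$, estimates \eqref{tau} and \eqref{phase} hold, and there are
integers $n_j\ge1$ such that
\begin{equation}\label{bethe}
\Phi(a_{j+1})-\Phi(a_j)=2\pi n_j+O(\ee^{-c\ell}),\qquad j=1,\dots,N-1 .
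\end{equation}
\end{lemma}

Summing \eqref{bethe} and using $\Phi'\ge2\pi\ell-C$, we obtain
\begin{equation}\label{apriori}
a_N-a_1\le 2|n|/\ell,\qquad |n|=n_1+\dots+n_{N-1}.
\end{equation}

\section{Quantum numbers}

Continue an eigenvalue by Lemma~\ref{L2} to a maximal interval of $\gamma$,
and suppose that this interval has a finite end. If $\ell\to\infty$ at that
end, the integers $n_j$ are eventually constant, by continuity. Then
\eqref{apriori} shows that $\ell=a_N-a_1-\gamma$ is bounded, a
contradiction. So $t$ has a limit point at that end, and Lemma~\ref{L2}
continues it further, which is again a contradiction. Hence $\Sigma$ is a
disjoint union of analytic \emph{branches}, each defined on all of $\R$.

For $\gamma\le-\ell_0$ we have $\ell\ge\ell_0$. So each branch has a
constant vector $n\in\Z_{>0}^{N-1}$ in this range, which we call its label.
By \eqref{apriori} and \eqref{tau}, $t\to(1-u)^N$ along every branch as
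$\gamma\to-\infty$. It remains to show that each label occurs exactly once.

Let $(t,G)$ be close to $((1-u)^N,0)$. Then $W$ has $N$ zeros $\sigma_j$
near $x=0$, and $\sum\sigma_j=0$. At $G=0$ they are the $\tau_j$. Apply the
inverse function theorem to the coefficients of $\prod(x-\sigma_j)$. It shows
that $t$ is a holomorphic function of $(\sigma,G)$, symmetric in $\sigma$,
and that $\tau_j=\sigma_j+O(|G|^{1/N})$ in a suitable order. Thus
$\chi_+/\chi_-=\ee^{h(x;\sigma,G)}$, with $h$ holomorphic near the origin
and vanishing there. Put $\psi(x)=(h(x)-h^*(x))/\ii$. This function is real
for real $x$, and it is bounded together with its first derivatives in $x$ and
$\sigma$. For real $\sigma$, \eqref{hill} gives
$\psi(x)=\sum_k\vartheta(x-\sigma_k)+O(|G|)$.

In a fixed disc around $x=0$, the function $F$ is a non-vanishing multiple of
$\exp\ii(-2\pi\gamma x+\psi(x))-\xi$. For large negative $\gamma$, the
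derivative of $-2\pi\gamma x+\psi(x)$ has positive real part. As $|\xi|=1$,
the zeros of $F$ in the disc are then real and simple. So for an eigenvalue
the $\sigma_j$ are real and distinct. In increasing order they satisfy
\begin{equation}\label{fixed}
\sigma_{j+1}-\sigma_j=\frac1{|\gamma|}
\Bigl(n_j-\frac{\psi(\sigma_{j+1})-\psi(\sigma_j)}{2\pi}\Bigr),
\qquad\sum_j\sigma_j=0,
\end{equation}
with integers $n_j$. Since $\sigma_j-a_j=O(|G|^{1/N})$, these are the
integers of \eqref{bethe}.

Now fix $n\in\Z_{>0}^{N-1}$. For $|\gamma|$ large, \eqref{fixed} is the fixed
point equation of a contraction of a fixed small ball in
$\{\sigma\in\R^N:\sum\sigma_j=0\}$. Two branches with label $n$ both enter
this ball, so they coincide. Conversely, the fixed point has
$\sigma_{j+1}-\sigma_j=(n_j+o(1))/|\gamma|>0$. For the corresponding $t$ the
roots are simple and real, and \eqref{fixed} says that \eqref{Q} holds with a
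common $\xi$. Then $F/W$ is entire, so $t$ is an eigenvalue with label $n$.

Finally, the part of $\Sigma$ where $\gamma\le\gamma_0$ and $\ell\le\ell_0$ is
compact. By Lemma~\ref{L2} it meets only finitely many branches. On every
other branch, the integers in \eqref{bethe} equal the label for all
$\gamma\le\gamma_0$. The finitely many remaining arcs over
$[-\ell_0,\gamma_0]$ are absorbed by enlarging the constant in the error
term. This completes the proof of our first result.

\begin{theorem}\label{T1}
Let $N\ge2$ and $0<\theta<\pi/2$. There are real analytic maps
$t^{(n)}:\R\to\C^{N-1}$, $n\in\Z_{>0}^{N-1}$, such that for every
$\gamma\in\R$ the map $n\mapsto t^{(n)}(\gamma)$ is a bijection of
$\Z_{>0}^{N-1}$ onto $\Sigma_\gamma$. Each eigenfunction is unique up to a
factor and satisfies \eqref{ansatz}.

For every $\gamma_0$, the zeros of $t^{(n)}(\gamma)$ obey \eqref{tau} and
\eqref{bethe} uniformly in $n$ and in $\gamma\le\gamma_0$. In this range
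$\ell\to\infty$ as $|n|-\gamma\to\infty$.
\end{theorem}

\section{Roots of the $q$-Wronskian}

We have seen that on each branch the roots are real for sufficiently negative
$\gamma$. They are also real at large $\ell$ away from the resonances
$a_j-a_k\in2\omega\Z$. To see this, let $\delta=\ee^{-c_1\ell}$ with $c_1>0$
small, and suppose that
\begin{equation}\label{nonres}
\operatorname{dist}(a_j-a_k,\,2\omega\Z)\ge\delta\qquad\text{for all }j\ne k .
\end{equation}
The discs $|x-a_j|\le\delta/3$ are disjoint modulo $\Lambda$. By \eqref{tau}
and \eqref{alpha}, $K=1+o(1)$ on their boundaries. By \eqref{hill} and
Rouch\'e's theorem, each disc contains exactly one root $\sigma_j$. This root
is real, because the set of roots is invariant under conjugation.

We now show that the roots cannot stay real across certain resonances.

\subsection*{A signature}
Choose $\xi^{1/2}$ continuously along a branch. For a root $\sigma\in\R$ put
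\[
\rho(\sigma)=\xi^{-1/2}\ee^{-\ii\pi\gamma\sigma}M(\sigma).
\]
This number is non-zero, and it is real by \eqref{Q}. We have
$\rho(\sigma-2\omega)=\ee^{-2\pi\gamma\eta}\rho(\sigma)$, so its sign depends
only on $\sigma$ modulo $2\omega$. Also $M$ is continuous in
$(\gamma,\sigma)$, even at a multiple root, being the ratio of two
proportional non-zero vectors. Therefore, \emph{on any interval of $\gamma$
where $W\not\equiv0$ and all roots are real, the integer}
\begin{equation}\label{signature}
\sum_{j=1}^N\sgn\rho(\sigma_j)
\end{equation}
\emph{is constant.}

Let us compute it when $\gamma$ lies in a bounded interval and $\ell$ is large
throughout. By \eqref{phase} and \eqref{bethe},
\[
\xi^{-1/2}\ee^{\ii\Phi(a_j)/2}=e_j+o(1),\qquad e_j=\pm1,\qquad
e_{j+1}=(-1)^{n_j}e_j .
\]
Lemma~\ref{L3} holds at resonances too, so the signs $e_j$ do not depend on
$\gamma$. Consider a value of $\gamma$ at which the distances in
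\eqref{nonres} exceed a fixed positive number. There
$\sigma_j=a_j+O(\ee^{-c_1\ell})$. The sums $K_\pm(x)$ do not contain $T(x)$
itself, so \eqref{Tlow} gives $K_\pm(\sigma_j)=1+o(1)$. By \eqref{hill},
\[
M(\sigma_j)=(1+o(1))\prod_k\frac{P(a_j-a_k)}{P(a_k-a_j)} .
\]
The function $\ee^{-\ii\vartheta(x)/2}P(x)/P(-x)$ is real on $\R$ and equals
$1$ at $x=0$. Its real zeros $2\omega,4\omega,\dots$ and poles
$-2\omega,-4\omega,\dots$ are simple. Consequently
\begin{equation}\label{sign}
\sgn\rho(\sigma_j)=e_j\prod_k(-1)^{\lfloor|a_j-a_k|/2\omega\rfloor}.
\end{equation}
Crossing a single resonance reverses two of these signs. If the two were
equal, \eqref{signature} changes by $4$.

\subsection*{Branches that cross a resonance}
Fix $\gamma_*\in\R$ and $a^0\in\R^N$ with $a^0_1<\dots<a^0_N$. All vectors
$a^0,a,a',d,w$ below have zero sum. On such vectors the operator
\[
(\mathcal Ad)_j=\sum_k|a^0_j-a^0_k|\,(d_j-d_k)
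\]
is positive definite. Put $w=\mathcal A^{-1}a^0\ne0$, and pick $r<s$ with
$w_r\ne w_s$. Write $\Phi_j(a,\gamma)$ for $\Phi(a_j)$. Let
$\lambda\to+\infty$, with $d$ and $\gamma$ bounded. Since
$\vartheta'(x)=2\pi|x|+O(1)$,
\[
\Phi_j(\lambda a^0+d,\gamma)=\Phi_j(\lambda a^0,0)
+2\pi\lambda\,(\mathcal Ad-\gamma a^0)_j+O(1).
\]
Hence each $\Phi_j$ is constant up to $O(1)$ along the segment
\[
a'(\gamma)=\lambda a^0+d+(\gamma-\gamma_*)w,\qquad|\gamma-\gamma_*|\le1 .
\]
Choose integers $n_j$ with
$2\pi n_j=\Phi_{j+1}(a',\gamma)-\Phi_j(a',\gamma)+O(1)$. They are positive
and of order $\lambda^2$, and their parities may be prescribed freely.

Let $a=a(\gamma)$ correspond to $t^{(n)}(\gamma)$. By Theorem~\ref{T1},
$\Phi_j(a,\gamma)-\Phi_j(a',\gamma)$ is independent of $j$ up to $O(1)$.
Writing $a_{jk}=a_j-a_k$, we get
\begin{align*}
C|a-a'|&\ge\sum_j\bigl(\Phi_j(a,\gamma)-\Phi_j(a',\gamma)\bigr)(a_j-a'_j)\\
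&=-2\pi\gamma|a-a'|^2+\sum_{j<k}
\bigl(\vartheta(a_{jk})-\vartheta(a'_{jk})\bigr)(a_{jk}-a'_{jk})\\
&\ge(c\lambda-C)\,|a-a'|^2 .
\end{align*}
The last step uses $|a'_{jk}|\ge c\lambda$ and the fact that the mean of $|x|$
over an interval with endpoint $x'$ is at least $|x'|/4$. Thus
$a(\gamma)=a'(\gamma)+O(1/\lambda)$.

Fix $N$ points on the circle $\R/2\omega\Z$ such that the $r$-th and $s$-th
coincide and no other two do. For each $\lambda$ choose a bounded $d$ so that
the differences of $\lambda a^0+d$ agree with the differences of these points
modulo $2\omega$. Let $\gamma_\pm=\gamma_*\pm\kappa$, where $\kappa>0$ is
small and independent of $\lambda$. For large $\lambda$, the distances in
\eqref{nonres} are bounded below at $\gamma_\pm$. Among the integers
$\lfloor|a_{jk}|/2\omega\rfloor$, $j<k$, only the one with $(j,k)=(r,s)$
differs between $\gamma_-$ and $\gamma_+$, and it differs by one. These
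integers are determined by $a'$, so they do not depend on the parities of the
$n_j$.

By \eqref{sign}, we can choose the parity of $n_r$ so that $\rho(\sigma_r)$ and
$\rho(\sigma_s)$ have the same sign at $\gamma_-$. The values of
\eqref{signature} at $\gamma_-$ and $\gamma_+$ then differ. Hence
$t^{(n)}(\gamma)$ has a non-real root for some
$\gamma\in(\gamma_-,\gamma_+)$.

Along a branch, the condition that $W\not\equiv0$ and has a non-real root is
open in $\gamma$. Also $\gamma_*$ was arbitrary, $\kappa$ arbitrarily small and
$\lambda$ arbitrarily large. So for each $R$, the couplings at which some
branch with $|n|>R$ satisfies this condition form an open dense set. With
Baire's theorem we arrive at our second result.

\begin{theorem}\label{T2}
Let $N\ge2$ and $0<\theta<\pi/2$.
\begin{enumerate}
\item If $\gamma\le\gamma_0$, $\ell$ is large, and \eqref{nonres} holds with
$\delta=\ee^{-c_1\ell}$, then the roots of an eigenvalue are real and simple.
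\item For every open interval $I\subset\R$ there are infinitely many $n$ such
that $t^{(n)}(\gamma)$ has non-real roots for all $\gamma$ in some open
subinterval of $I$.
\item For all $\gamma$ in a dense $G_\delta$ subset of $\R$, infinitely many
eigenvalues have non-real roots.
\end{enumerate}
\end{theorem}

\section{Relativistic Toda chain and modular oscillator}\label{toda}

The substitution $\Psi=\ee^{g_+^*}Q$ turns \eqref{E1} and \eqref{E2} into the
Baxter equations in the normalization of \cite{S}:
\begin{align*}
Q(x+\ii b)+G\,(-u/q)^N\,Q(x-\ii b)&=t(u)\,Q(x),\\
Q(x+\ii/b)+\bar G\,(-\ut)^N\,Q(x-\ii/b)&=t^*(\ut)\,Q(x).
\end{align*}
There $Q$ is required to be entire, bounded as $x\to-\infty$, and
$O(\ee^{-2\pi N\eta x})$ as $x\to+\infty$. On $\R$ we have
$|\Psi|=\ee^{\pi N\eta x}|Q|$, so by \eqref{decay} these bounds are equivalent
to $\Psi\in L^2(\R)$. Both theorems therefore apply to the Baxter equations of
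the chain of any length.

For $N=2$ there is one quantum number, and \eqref{bethe} reads
\[
\vartheta(2a_2)-2\pi\gamma a_2=\pi n+O(\ee^{-c\ell}).
\]
By \eqref{theta} and \eqref{tau}, at fixed $\gamma$ the eigenvalues follow a
logarithmic spiral:
\[
t_1^{(n)}=\exp\Bigl(\pi b\bigl(\sqrt n+\omega+\gamma/2\bigr)+O(n^{-1/2})\Bigr),
\qquad n\to\infty .
\]
At $\gamma=-2\omega$ we have $T=t_1-u-u^{-1}$, which is the modular oscillator
of \cite{KS}.

\section{Conclusion}

The spectrum of the modular pair has been enumerated for all $N$, all $\theta$
and all real couplings. Two positivity properties of the strong coupling regime
were essential. The Gram matrix in \eqref{green} prevents eigenvalues from
meeting, and the relation \eqref{Dreal} leads to the bound that prevents them
from escaping to infinity. A search for solutions of \eqref{Q} with real
$\sigma_j$ can miss eigenstates. By Theorem~\ref{T2}(1), at large $\ell$ the
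missed states lie exponentially close to resonances, which may explain why they
were not seen numerically.

Two questions are left open. Theorem~\ref{T2} does not decide whether non-real
roots occur at a prescribed coupling, such as $\gamma=-2\omega$. Also, our
completeness statement concerns the solutions of the Baxter equations. We have
not shown that the wave functions built from them by separation of variables
span the $N$-particle Hilbert space.

\end{document}
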